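\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ste}{Step}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\gp}[1]{{#1}^{\rm gp}}
\newcommand{\D}{{\bf LD}}
\newcommand{\Na}{{\bf N}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Rr}{{\bf R}}
\newcommand{\PP}{{\bf P}}
\newcommand{\OO}{{\cal O}}
\newcommand{\C}{{\cal C}}
\newcommand{\E}{{\cal E}}
\newcommand{\F}{{\cal F}}
\newcommand{\G}{{\cal G}}
\newcommand{\K}{{\cal K}}
\newcommand{\Y}{{\cal Y}}
\newcommand{\Mb}{\overline{\cal M}}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\HH}{{\rm H}}
\title{\bf Log Smooth Deformations beyond the Integral Case}
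\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The log smooth deformation functor of a proper log smooth morphism to a log point is known to have a hull if the morphism is integral. We study the non--integral case. For every exact morphism, we show that the functor is a smooth quotient of the zero locus of a power series with coefficients in a finite module. For exact morphisms with torsion log canonical bundle in characteristic zero, we determine the functor completely; it has a hull, which is a power series ring. This extends the logarithmic Bogomolov--Tian--Todorov theorem from saturated to exact morphisms. Both results fail without exactness. We also prove a converse of the hull theorem, which characterizes integrality, and we determine the log points over which a hull always exists.
\end{abstract}

\section{Introduction}
This article concerns the existence of versal families in log smooth deformation theory. Let $f:X\to(\Spec k,Q)$ be a log smooth morphism of fine saturated log schemes, with $X$ proper. F.~Kato attached to $f$ a deformation functor $\D_X$ on artinian local algebras over $R=\Lambda[[Q]]$, and his main theorem says that $\D_X$ has a hull in the sense of Schlessinger \cite{Sch}. The preprint \cite[Theorem 8.5]{FK0} states this for every such $f$. The published version \cite[Theorem 8.7]{FK} assumes that $f$ is integral, so that its liftings are flat and can be glued. Three conditions on $f$ will be relevant:
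$$
\mbox{saturated}\ \Longrightarrow\ \mbox{integral}\ \Longrightarrow\ \mbox{exact}.
$$

Later work has concentrated on the first of them. For saturated $f$, Felten \cite{Fel1} recovered the hull by Lie theoretic methods. Felten and Petracci \cite{FP}, building on \cite{CLM} and \cite{FFR}, proved that it is a power series ring if $k$ has characteristic zero and the log canonical bundle is trivial. There are also extensions which allow log singularities and are saturated away from them \cite{RS,Fel2,FZ}. We know of no earlier existence theorem or counterexample for non--integral $f$. Our results are the following.

\vspace{3mm}
1. {\sc Exact morphisms} (Theorem \ref{main}): If $f$ is exact, then, in any characteristic, there are a finite $R$--module $N$, a power series $s\in N[[x_1,\ldots,x_r]]$, and a smooth morphism from the functor of zeros of $s$ onto $\D_X$. Both $r$ and $N$ are given by the cohomology of a saturated model of $X$. If $N$ is free or $s=0$, one obtains a hull.

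\vspace{3mm}
2. {\sc Log Calabi--Yau spaces} (Theorem \ref{btt}): If $f$ is exact, $k$ has characteristic zero, and the log canonical bundle is torsion, then $\D_X(A)\cong\m_A\cdot(N^1\otimes_RA)$ for an explicit finite $R$--module $N^1$. In particular $\D_X$ has the hull $R[[x_1,\ldots,x_r]]$, although the liftings need not be flat. Already for $Q=\Na$ this goes beyond \cite{FP}, since $X$ may be non--reduced.

\vspace{3mm}
3. {\sc The converse of the hull theorem} (Theorem \ref{conv}, Corollary \ref{range}): If $X$ has projective liftings of all orders, then $f$ is integral if and only if $\D_V$ has a hull for every $V$ smooth and projective over $X$. It follows that \cite[Theorem 8.5]{FK0} is true for all $f$ over $(\Spec k,Q)$ precisely when $Q$ is $0$ or $\Na$, and for all exact $f$ precisely when $Q$ is free. Thus non--free modules cannot be avoided in the first result.

\vspace{3mm}
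4. {\sc Non--exact morphisms} (\S\ref{ex1}, \S\ref{ex2}): Exactness cannot be dropped from the first two results. There is a log Calabi--Yau structure on the product of $\PP^1$ and an elliptic curve which has no hull. There is a projective log smooth log Calabi--Yau space in characteristic zero which does not lift to $R/\m_R^2$. Finally, there is a projective log smooth scheme whose liftings cannot be described by any bounded number of parameters.

\vspace{3mm}
The third result concerns all $V$ over $X$ at once. We do not classify the individual non--integral morphisms which have a hull.

The positive results use the known fact that an exact morphism becomes saturated after a Kummer base change (cf.\ \cite[Appendix]{IKN}). We construct an equivariant versal family there, in the manner of Schlessinger and Rim \cite{Rim}, and descend it along a finite morphism which is in general not flat. The functors that arise are of the kind called coherent by Jaffe \cite{Jaf}. The converse is close in spirit to Nitsure's theorem that representability of Hom implies flatness \cite{Nit}.

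Section 2 collects the facts on liftings that we need, and section 3 treats saturated models. The theorems are stated in section 4 and proved in sections 5 to 7. Sections 8 and 9 contain the examples.

\vspace{3mm}
{\sc Convention}. Monoids are commutative and written additively. We write $P^+$ for the set of non--units of $P$, and $z^p$ for the monomial attached to $p\in P$. Log schemes and their fiber products are taken in the fine saturated category, and $\Mb={\cal M}/\OO^\times$. A scheme over a log scheme carries the pulled back log structure unless another one is specified. A {\it small extension} is a surjection of artinian local rings whose kernel is killed by the maximal ideal.

\section{Log smooth liftings}
Let $\Lambda$ be a complete noetherian local ring with residue field $k$, and $Q$ a fine saturated monoid without non--zero units. Put $R=\Lambda[[Q]]$, and let $\C$ be the category of artinian local $R$--algebras with residue field $k$. For $A\in\C$, let $S_A=(\Spec A,Q)$ be the log scheme defined by $Q\to R\to A$. Throughout, $f:X\to S_k$ is log smooth and $X$ is proper over $k$.

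A {\it lifting} of $X$ over $A$ is a log smooth morphism $X_A\to S_A$ with an identification of its closed fiber with $X$. (Log smoothness is part of the definition, as is now standard; in \cite{FK0} it is stated as a consequence.) Isomorphisms of liftings induce the identity on $X$, and $\D_X(A)$ is the set of isomorphism classes. Likewise, an {\it extension} of $X_A$ along a surjection $A_1\to A$ is a lifting over $A_1$ with an identification of its reduction with $X_A$. We call $X$ {\it unobstructed} if extensions always exist. The locally free sheaf of relative log derivations is denoted by $\Theta$, and $\omega=\det\Theta^\vee$.

A homomorphism $Q\to P$ of fine saturated monoids is {\it exact} if $Q$ is the inverse image of $P$ in $\gp Q$. It is {\it integral} if its push--out along every homomorphism from $Q$ to an integral monoid is integral. It is {\it saturated} if, in addition, the same holds for saturated monoids. By \cite[(4.1)]{KK}, an injective $Q\to P$ is integral if and only if $\Z[P]$ is flat over $\Z[Q]$, and also if and only if
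\begin{equation}\label{int}
(q_1+P)\cap(q_2+P)=\bigl((q_1+Q)\cap(q_2+Q)\bigr)+P\qquad(q_1,q_2\in Q).
\end{equation}
The morphism $f$ has one of these properties if all the maps $Q\to\Mb_{X,\bar x}$ have it. Integral log smooth morphisms are flat \cite[(4.5)]{KK}. The next facts do not require integrality.

\begin{pro}[{\cite[(3.5), (3.14)]{KK}; see also \cite[\S4]{FK0}}]\label{kato}\
\begin{enumerate}
\item \'Etale locally around each $x\in X$, the morphism $f$ has a chart $Q\to P$ such that $P$ is fine and saturated, $\gp Q\to\gp P$ is injective, the torsion of its cokernel has order invertible in $k$, and $X\to\Spec(k\otimes_{\Z[Q]}\Z[P])$ is smooth.
\item An affine log smooth scheme $U$ over an affine base extends log smoothly along any strict closed immersion of the base with nilpotent ideal $J$. The extension $U_1$ is unique up to isomorphism. If $J^2=0$, its automorphism group is $\HH^0(U,\Theta_U\otimes J\OO_{U_1})$.
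\end{enumerate}
\end{pro}

After localizing $P$, we may assume that $P/P^\times=\Mb_{X,\bar x}$. We then speak of a {\it chart at $x$}. By uniqueness, every lifting over $A$ is \'etale locally strict and smooth over $\Spec(A\otimes_{\Z[Q]}\Z[P])$.

For a finite $A$--module $M$, let $A[M]=A\oplus M$ be the trivial square--zero extension, an $R$--algebra through $A$. A lifting $X_A$ has a trivial extension to $A[M]$, whose ideal is $\OO_{X_A}\otimes_AM$. Hence the extensions of $X_A$ to $A[M]$ are classified, functorially in $M$, by
$$
T^1(X_A,M)=\HH^1(X,\Theta_{X_A}\otimes_AM).
$$
Recall that Schlessinger's condition (H1) asks that
$$
\D_X(A_1\times_{A_0}A_2)\longrightarrow\D_X(A_1)\times_{\D_X(A_0)}\D_X(A_2)
$$
be surjective whenever $A_2\to A_0$ is surjective.

\begin{lem}\label{gen}\
\begin{enumerate}
\item The following are equivalent: $\D_X$ has a hull; it receives a smooth morphism from a pro--representable functor; it satisfies {\rm (H1)}.
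\item Let $M'\subset M$ and $v\in T^1(X_A,M)$. If the class of $v$ in $\D_X(A[M])$ comes from $\D_X(A[M'])$, then $v$ comes from $T^1(X_A,M')$.
\item If $\D_X$ has a hull, then $T^1(X_A,-)$ is half exact for every lifting $X_A$.
\end{enumerate}
\end{lem}

\begin{proof}
1. Let $h\to\D_X$ be smooth with $h$ pro--representable, and let $(\eta_1,\eta_2)$ lie in the fiber product above. Lift $\eta_1$ to $u_1\in h(A_1)$. By smoothness, lift $\eta_2$ to some $u_2\in h(A_2)$ with the same image in $h(A_0)$. The pair $(u_1,u_2)$ proves (H1).

By \cite[Theorem 2.11]{Sch}, it remains to see that (H2) and (H3) always hold. We have $A\times_kk[\epsilon]=A[k]$, and base change to $k[\epsilon]$ identifies $T^1(X_A,k)$ with $\D_X(k[\epsilon])=\HH^1(X,\Theta_X)$. Hence $\D_X(A[k])\to\D_X(A)\times\D_X(k[\epsilon])$ is bijective, which is (H2). Properness gives (H3).

2. Take a lifting over $A[M']$ and an isomorphism of its base change with the extension defined by $v$. Reducing this isomorphism modulo $M$ makes the lifting an extension of $X_A$, whose class maps to $v$.

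3. If $v$ maps to zero in $T^1(X_A,M/M')$, apply (H1) to $A[M']=A\times_{A[M/M']}A[M]$ and use part 2.
\end{proof}

\section{Saturated models of exact morphisms}\label{model}
In this section $f$ is exact. For a positive integer $n$, put $Q'=\frac1nQ$ and
$$
Y=X\times_{S_k}(\Spec k,Q').
$$
For a chart $Q\to P$, let $P'$ be the saturation of $P+Q'$ in $\gp P\oplus_{\gp Q}\gp{Q'}$. The following lemma is known (cf.\ \cite[Appendix]{IKN}); we include a proof.

\begin{lem}\label{sat}
If $n$ is sufficiently divisible, $Y\to(\Spec k,Q')$ is saturated.
\end{lem}

\begin{proof}
By quasi--compactness it suffices to take a chart at a point $x$ and to show that $Q'\to P'$ is saturated. Consider the map of cones
$$
\pi:\sigma=\Hom(P,\Rr_{\geq0})\longrightarrow\tau=\Hom(Q,\Rr_{\geq0}).
$$
Call a face $\sigma_1$ of $\sigma$ {\it vertical} if $\pi(\sigma_1)$ meets the interior of $\tau$. The dual face $F\subset P$ then satisfies $F\cap Q=0$. So $\Spec k[F]$ lies in $\Spec(k\otimes_{\Z[Q]}\Z[P])$, and it contains the image of $x$. Since generizations lift along smooth morphisms, $P/F$ is a stalk of $\Mb_X$. Thus $Q\to P/F$ is exact, which means dually that $\pi(\sigma_1)=\tau$. The lattice in the span of $\sigma_1$ therefore maps onto a subgroup of finite index in $\Hom(\gp Q,\Z)$. Let $n$ be divisible by all these indices.

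The monoid $P'$ consists of the elements of $\gp{P'}$ which are non--negative on $\sigma$. Call $p_0\in P'$ {\it minimal} if it vanishes on a vertical face. For such $p_0$ and $q\in\gp{Q'}$, we have $p_0+q\in P'$ if and only if $q\in Q'$. Hence a coset of $\gp{Q'}$ contains at most one minimal element. Multiples of minimal elements are minimal.

Let $p\in P'$, and minimize $p$ on the fiber of $\pi$ over an interior point of $\tau$. Linear programming duality gives $\ell\in\gp Q\otimes\Rr$ such that $p-\ell$ is non--negative on $\sigma$ and vanishes at a point of that fiber. So $\ell=p$ on a vertical face, and our choice of $n$ gives $\ell\in\gp{Q'}$. Thus $p-\ell$ is minimal, and
$$
P'=\coprod_{p_0\ {\rm minimal}}(p_0+Q').
$$
In particular $Q'\to P'$ is integral.

Let $Q'\to Q''$ be a homomorphism to a saturated monoid. The push--out is $P''=\coprod(p_0+Q'')$. Suppose $w\in\gp{P''}$ and $mw\in P''$ with $m>0$. Represent the class of $w$ in $\gp{P''}/\gp{Q''}=\gp{P'}/\gp{Q'}$ by $p\in\gp{P'}$. Then $mp+q\in P'$ for some $q\in Q'$, so $m(p+q)\in P'$ and $p+q\in P'$. Hence $w=p_0+q''$ with $p_0$ minimal and $q''\in\gp{Q''}$. Since $mp_0$ is minimal, $mq''\in Q''$. So $q''\in Q''$ and $w\in P''$.
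\end{proof}

Fix such an $n$. We call $Y$ a {\it saturated model} of $X$. Its liftings are flat.

Put $\Delta=\gp{Q'}/\gp Q$ and $G=\Spec\Z[\Delta]$. The ring $R'=\Lambda[[Q']]$ is finite over $R$ and has a grading $R'=\bigoplus_{\gamma\in\Delta}R'_\gamma$ with $R'_0=R$. Let $\C'$ be the category of $\Delta$--graded artinian local $R'$--algebras with homogeneous maximal ideal and residue field $k$. For $B\in\C'$, the group scheme $G$ acts on $S'_B=(\Spec B,Q')$: it acts on $B$ through the grading, and multiplies the section $q\in Q'$ of the log structure by the character $q\bmod\gp Q$. It also acts on $Y$. An {\it equivariant lifting} of $Y$ over $B$ is a lifting over $S'_B$ with a $G$--action compatible with these two actions.

For $A\in\C$ and a lifting $X_A$, put
$$
A'=A\otimes_RR'\in\C',\qquad X'_A=X_A\times_{S_A}S'_{A'}.
$$
Then $X'_A$ is an equivariant lifting of $Y$. For $A=k$ we get an equivariant lifting $X'$ over the artinian ring $k'$. The projection $\rho:X'_A\to X_A$ is locally a base change of $\Spec\Z[P']\to\Spec\Z[P]$. So it is finite, and since $P'\cap\gp P=P$, we have
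\begin{equation}\label{inv}
(\rho_*\OO_{X'_A})_0=\OO_{X_A},\qquad\Theta_{X'_A}=\rho^*\Theta_{X_A}.
\end{equation}

\begin{lem}\label{loc}
Let $U\subset X$ be an affine open set, $Y_U$ its inverse image in $Y$, and $B_1\to B$ a surjection in $\C'$ with kernel $J$. Every equivariant lifting of $Y_U$ over $B$ has an equivariant extension to $B_1$, unique up to equivariant isomorphism. If $J^2=0$, its group of equivariant automorphisms is $\HH^0(Y_U,\Theta\otimes_BJ)_0$.
\end{lem}

\begin{proof}
For uniqueness we may assume $J^2=0$. By Proposition \ref{kato} and flatness, the isomorphisms between two extensions form a torsor under the $G$--module $\HH^0(Y_U,\Theta\otimes_BJ)$, compatibly with flat extension of scalars from $\Z$. If $\alpha$ is one of them, $g\mapsto g\alpha g^{-1}-\alpha$ is a Hochschild $1$--cocycle. It is a coboundary because $G$ is diagonalizable, so $\alpha$ can be made equivariant. The equivariant automorphisms are the invariants of this module.

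For existence, lift $U$ over the degree zero part of $B_1$, which belongs to $\C$, and take the base change to $S'_{B_1}$. Its reduction to $B$ is isomorphic to the given lifting, by uniqueness for $B\to k$.
\end{proof}

Put $H^i=\HH^i(Y,\Theta_Y)$, a finite dimensional $\Delta$--graded vector space. The usual \v Cech construction on an affine covering of $X$ now has the following consequence. For a small extension in $\C'$ with kernel $J$, the obstruction to extending an equivariant lifting equivariantly lies in $(H^2\otimes_kJ)_0$. If it vanishes, the isomorphism classes of equivariant extensions form a torsor under $(H^1\otimes_kJ)_0$. The obstruction and difference classes are the ordinary ones, computed with invariant cocycles. They are functorial for morphisms of small extensions.

\begin{pro}\label{desc}
For $A\in\C$, the functor $X_A\mapsto X'_A$ is an equivalence from the groupoid of liftings of $X$ over $A$ to the groupoid of equivariant extensions of $X'$ along $A'\to k'$.
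\end{pro}

\begin{proof}
Replacing $X$ by its open subsets, we get a morphism of stacks on the Zariski site of $X$. Both stacks are gerbes, by Proposition \ref{kato} and Lemma \ref{loc}. So it suffices to compare the automorphism groups of $U_A$ and $U'_A$, for a lifting $U_A$ of an affine open set $U$.

We use induction on the length of $A$; for $A=k$ both groups are trivial. Let $J\neq0$ be a square--zero ideal of $A$. By uniqueness of extensions, both groups surject onto the corresponding groups for $A/J$. The kernels are
$$
\HH^0(U,\Theta_{U_A}\otimes J\OO_{U_A})\quad\mbox{and}\quad\HH^0(U,\Theta_{U_A}\otimes J\rho_*\OO_{U'_A})_0,
$$
and these coincide by (\ref{inv}).
\end{proof}

\section{Formulation of the main results}
Let $N$ be a finite $R$--module, and let $s\in N[[x_1,\ldots,x_r]]$ satisfy $s(0)\in\m_RN$. For $A\in\C$, put
$$
{\cal Z}_s(A)=\{a\in\m_A^{\oplus r}\mid s(a)=0\mbox{ in }N\otimes_RA\}.
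$$

\begin{dfn}
A {\it Kuranishi presentation} of $\D_X$ with $r$ variables and coefficients in $N$ is a series $s$ as above together with a smooth morphism of functors ${\cal Z}_s\to\D_X$.
\end{dfn}

If $N$ is free, ${\cal Z}_s$ is pro--represented by the quotient of $R[[x]]$ by the coordinates of $s$. Hence, by Lemma \ref{gen}, $\D_X$ has a hull if and only if it has a Kuranishi presentation with free coefficients.

For exact $f$, with the notation of \S\ref{model}, we define finite $R$--modules
$$
N^i=\bigoplus_{\gamma\in\Delta}(R'_\gamma)^{\oplus\dim_kH^i_{-\gamma}}\qquad(i=1,2).
$$

\begin{thm}\label{main}
Let $f$ be exact, and let $r$ be the minimal number of generators of $N^1$. Then $\D_X$ has a Kuranishi presentation with $r$ variables and coefficients in $N^2$. If the saturated model $Y$ is unobstructed, one can take $s=0$.
\end{thm}

\begin{cor}\label{hull}
Let $f$ be exact. If $N^2$ is free, then $\D_X$ has a hull. If $Y$ is unobstructed, then $\D_X$ has a hull which is a power series ring over $R$.
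\end{cor}

The corollary follows from Lemma \ref{gen} and \cite[Proposition 2.5]{Sch}. Its first case applies if $G$ acts trivially on $H^2$, or if $Q$ is free. Its second case applies to all exact $f$ for which $\Theta_X$ has rank at most one, since then $\dim Y\leq1$. It also applies in the following situation, where more can be said.

\begin{thm}\label{btt}
Assume that $k$ has characteristic zero, that $f$ is exact, and that $\omega_X^{\otimes m}\cong\OO_X$ for some $m>0$. Then there is an isomorphism of functors
$$
\D_X(A)\cong\m_A\cdot(N^1\otimes_RA).
$$
In particular, $X$ is unobstructed, and $\D_X$ has the hull $R[[x_1,\ldots,x_r]]$ with $r=\dim_k\HH^1(X,\Theta_X)$. The functor is pro--representable if and only if $N^1$ is free, which is always so when $Q$ is free.
\end{thm}

For the converse of the hull theorem, put $\m=k[Q^+]$ and $R_i=k[Q]/\m^i\in\C$.

\begin{thm}\label{conv}
Assume that $X$ has a projective lifting over $R_i$ for every $i\geq1$. Then the following conditions are equivalent.
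\begin{enumerate}
\item $f$ is integral.
\item $\D_V$ has a hull for every strict, smooth and projective $V\to X$.
\item $\D_V$ has a hull for every projective bundle $V$ over $X\times\PP^2$.
\end{enumerate}
\end{thm}

\begin{cor}\label{range}
Fix $\Lambda$, $k$ and $Q$.
\begin{enumerate}
\item $\D_X$ has a hull for all proper log smooth $X\to S_k$ if and only if $Q=0$ or $Q\cong\Na$.
\item $\D_X$ has a hull for all proper, exact, log smooth $X\to S_k$ if and only if $Q$ is free.
\end{enumerate}
\end{cor}

\section{The proof of Theorem \ref{main}}\label{prf1}
The first three steps are a graded form of Schlessinger's construction. We give the details because we need versality for objects, and not only for isomorphism classes. Homomorphisms of $R'$--algebras in this section are graded and local, and liftings of $Y$ are equivariant.

\begin{ste}
Choose a homogeneous basis $v_1,\ldots,v_h$ of $H^1$, with $\deg v_j=-\gamma_j$. Put $L=R'[[y_1,\ldots,y_h]]$ with $\deg y_j=\gamma_j$, and let $\n$ be its maximal ideal. Let $I_1=\n^2+\m_{R'}L$. Let $\Y_1$ be the lifting over $L/I_1=k\oplus\bigoplus ky_j$ which differs from the trivial one by $\sum v_j\otimes y_j$.

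Suppose that a lifting $\Y_i$ over $L/I_i$ is given. The obstruction to extending it to $L/\n I_i$ is a graded linear map $o_i:(H^2)^\vee\to I_i/\n I_i$. Define $I_{i+1}$ so that $I_{i+1}/\n I_i$ is the image of $o_i$. Then $\Y_i$ has an extension $\Y_{i+1}$ to $L/I_{i+1}$.

Put $I=\bigcap I_i$. By Chevalley's lemma, every $\phi:L/I\to B$ with $B\in\C'$ factors through some $L/I_i$, and so defines a lifting $\phi^*\Y$. If $Y$ is unobstructed, all $o_i$ vanish and $I=0$.
\end{ste}

\begin{ste}
We claim the following. {\it Let $B_1\to B$ be surjective, let $\phi:L/I\to B$, and let $Y_1$ be an extension of $\phi^*\Y$ to $B_1$. Then $\phi$ has a lift $\phi_1:L/I\to B_1$ such that $\phi_1^*\Y\cong Y_1$ as extensions.}

We may assume that $B_1\to B$ is small, with kernel $J$. Choose $i$ with $\phi(I_i)=0$, and any lift $\psi:L\to B_1$ of $\phi$. Then $\psi(I_i)\subset J$ and $\psi(\n I_i)=0$. The obstruction to extending $\phi^*\Y$ is $\psi\circ o_i$. It vanishes because $Y_1$ exists, so $\psi(I_{i+1})=0$.

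The other lifts of $\phi$ are the maps $\psi_\delta:y_j\mapsto\psi(y_j)+\delta_j$ with $\delta_j\in J_{\gamma_j}$. The claim follows once we show that the difference class is
\begin{equation}\label{ks}
[\psi_\delta^*\Y]-[\psi^*\Y]=\sum v_j\otimes\delta_j,
\end{equation}
since these sums exhaust $(H^1\otimes J)_0$. Define $\chi:L\to B_1[J]=B_1\times_kk[J]$ by $y_j\mapsto(\psi(y_j),\delta_j)$. It kills $I_{i+1}$, as both components do. Let $c$ be the difference between $\chi^*\Y$ and the trivial extension of $\psi^*\Y$ to $B_1[J]$. Base change to $k[J]$ gives $c=\sum v_j\otimes\delta_j$, by the choice of $\Y_1$. The addition map $B_1[J]\to B_1$ is a morphism from the small extension $B_1[J]\to B_1$ to $B_1\to B$, and it is the identity on $J$. Base change along it shows that $c$ is the left hand side of (\ref{ks}).
\end{ste}

\begin{ste}
We bound the equations. By the Artin--Rees lemma, choose $i\geq2$ with $I\cap\n^i\subset\n I$. Then $L/(\n I+\n^i)\to L/(I+\n^i)$ is a small extension with kernel $I/\n I$. Let $I'/\n I$ be the image of the obstruction $(H^2)^\vee\to I/\n I$ for the lifting induced by $\Y$.

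This lifting extends to $L/(I'+\n^i)$. So Step 2 gives a homomorphism $L/I\to L/(I'+\n^i)$ of the form $y_j\mapsto y_j+\delta_j$ with $\delta_j\in I/I'$. Since $\n\delta_j=0$ and $I\subset\n^2+\m_{R'}L$, every $g\in I$ satisfies $g(y)=g(y+\delta)=0$ in $L/(I'+\n^i)$. Hence $I'=I$.

By Nakayama's lemma, $I$ has homogeneous generators $g_1,\ldots,g_b$, possibly zero, of which $\dim H^2_{-\gamma}$ have degree $\gamma$ for each $\gamma\in\Delta$.
\end{ste}

\begin{ste}
Apply Step 2 to $k'\to k$. We obtain $\phi_0:L/I\to k'$ and an isomorphism $\phi_0^*\Y\cong X'$, which we fix. For $A\in\C$, put
$$
W(A)=\{\phi:L/I\to A'\mid\phi\equiv\phi_0\bmod\m_AA'\}.
$$
For $\phi\in W(A)$, the lifting $\phi^*\Y$ is an extension of $X'$. So Proposition \ref{desc} defines a morphism $W\to\D_X$.

This morphism is smooth. Indeed, let $A_1\to A$ be surjective, let $\phi\in W(A)$, and let $X_{A_1}$ be a lifting whose reduction $X_A$ represents the image of $\phi$. An isomorphism $X'_A\cong\phi^*\Y$ of extensions of $X'$ makes $X'_{A_1}$ an extension of $\phi^*\Y$. Step 2, applied to $A_1'\to A'$, gives $\phi_1\in W(A_1)$ over $\phi$ with $\phi_1^*\Y\cong X'_{A_1}$. By Proposition \ref{desc}, $\phi_1$ maps to the class of $X_{A_1}$.
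\end{ste}

\begin{ste}
For each $j$, choose a lift $c_j\in R'_{\gamma_j}$ of $\phi_0(y_j)$ and a minimal system of generators $(e_{jl})_l$ of the $R$--module $R'_{\gamma_j}$. Since $N^1=\bigoplus_jR'_{\gamma_j}$, there are $r$ pairs $(j,l)$. Substitute
$$
y_j=c_j+\sum_le_{jl}x_{jl}
$$
in $(g_1,\ldots,g_b)$, where the $x_{jl}$ have degree zero. The result is a series $s\in N^2[[x]]$, and $s(0)\in\m_RN^2$ because $\phi_0$ kills $I$. If $Y$ is unobstructed, $s=0$.

A tuple $a\in\m_A^{\oplus r}$ defines $\phi_a:L\to A'$ by the same substitution, and $\phi_a(I)=0$ if and only if $s(a)=0$. Thus we have a morphism ${\cal Z}_s\to W$.

To see that it is smooth, let $A_1\to A$ be a surjection with kernel $J$, let $a\in{\cal Z}_s(A)$, and let $\phi_1\in W(A_1)$ lift $\phi_a$. Lift $a$ to a tuple $a_1$ over $A_1$. Then $\phi_1(y_j)-\phi_{a_1}(y_j)$ lies in $J\cdot(R'_{\gamma_j}\otimes_RA_1)=\sum_lJe_{jl}$. After changing $a_1$ by elements of $J$, we have $\phi_{a_1}=\phi_1$, and then $s(a_1)=0$.

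The composite ${\cal Z}_s\to W\to\D_X$ is the required presentation. \qed
\end{ste}

\section{The proof of Theorem \ref{btt}}
We use the theorem of Felten and Petracci \cite[Theorem 1.1]{FP}: in characteristic zero, a proper, log smooth and saturated morphism to $(\Spec k,Q')$ with trivial $\omega$ is unobstructed over the artinian local $k[[Q']]$--algebras with residue field $k$. After a coefficient field of $\Lambda$ is chosen, this applies to $R'$--algebras. The first assertion below follows from it by the familiar cyclic covering argument.

\begin{lem}\label{aut}
Under the assumptions of Theorem \ref{btt}, $Y$ is unobstructed. Moreover, if $Y_{B_1}$ is an extension of a lifting $Y_B$ of $Y$, every automorphism of the lifting $Y_B$ extends to $Y_{B_1}$.
\end{lem}

\begin{proof}
A trivialization of $\omega_Y^{\otimes m}$ defines a strict finite \'etale covering $\widetilde Y\to Y$ of degree $m$ with $\omega_{\widetilde Y}$ trivial. It extends uniquely over every lifting of $Y$. Obstruction classes for $Y$ pull back to those for $\widetilde Y$, which vanish. The pull--back on $\HH^2(\Theta)$ is injective because of the trace map. So $Y$ is unobstructed.

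The same argument applies to $Y\times E$, for an elliptic curve $E$ over $k$. Hence $M\mapsto T^1(Y_{B_1}\times E,M)$ preserves surjections. By the K\"unneth formula,
$$
\HH^0(Y,\Theta_{Y_{B_1}}\otimes_{B_1}M)\otimes_k\HH^1(E,\OO_E)
$$
is a direct summand of this functor. Taking the surjection $\m_{B_1}\to\m_B$ and using flatness, we see that
$$
\HH^0(Y,\m_{B_1}\Theta_{Y_{B_1}})\longrightarrow\HH^0(Y,\m_B\Theta_{Y_B})
$$
is surjective. In characteristic zero, the automorphisms of a lifting are exactly the exponentials of such log derivations \cite[\S2]{Fel1}.
\end{proof}

We return to the notation of \S\ref{prf1}. Now $I=0$, so $\phi\mapsto(\phi(y_j)-c_j)_j$ identifies $W(A)$ with $\m_A\cdot(N^1\otimes_RA)$. The morphism $W\to\D_X$ is smooth, hence surjective.

For injectivity it suffices to show that two graded maps $\phi,\psi:L\to B_1$ are equal if $\phi^*\Y\cong\psi^*\Y$ as liftings of $Y$. By induction on the length, we may assume that they agree modulo the kernel $J$ of a small extension $B_1\to B$. Then the isomorphism reduces to an automorphism over $B$. By Lemma \ref{aut}, we can modify it so that this automorphism is the identity. The difference class in $H^1\otimes J$ is therefore zero, and (\ref{ks}) gives $\phi=\psi$. Thus $W\cong\D_X$.

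The smooth morphism of Step 5 is now the map $\m_A^{\oplus r}\to\m_A\cdot(N^1\otimes_RA)$ given by a minimal system of generators of $N^1$. It is bijective for $A=k[\epsilon]$. So it is a hull, and $r=\dim\HH^1(X,\Theta_X)$.

By uniqueness of hulls, $\D_X$ is pro--representable if and only if this map is always injective. This holds if $N^1$ is free. Conversely, injectivity for $A=A_0[A_0]$, where $A_0=R/\m_R^i$, shows that $R^{\oplus r}\to N^1$ is injective modulo every $\m_R^i$. Hence $N^1$ is free. \qed

\section{The proof of Theorem \ref{conv}}
The implication $1\Rightarrow2$ is \cite[Theorem 8.7]{FK}, since $V\to S_k$ is proper, log smooth and integral. The implication $2\Rightarrow3$ is clear. For $3\Rightarrow1$ we shall contradict Lemma \ref{gen}, part 3. The next proof realizes a complex as the direct image of a vector bundle, an idea found in \cite{ES}.

\begin{pro}\label{bundle}
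Let $X_A$ be a projective lifting of $X$, and $\F$ a coherent sheaf on $X_A$. There is a projective bundle $V_A$ over $X_A\times\PP^2$ such that the functor
$$
M\longmapsto\Hom_{\OO_{X_A}}(\F,\OO_{X_A}\otimes_AM)
$$
is a direct summand of $T^1(V_A,-)$.
\end{pro}

\begin{proof}
Choose a homomorphism $\varphi:\E_1\to\E_2$ of vector bundles on $X_A$ whose dual has cokernel $\F$. Let $p:T=X_A\times\PP^2\to X_A$ be the projection. Take the exterior product of $\E_1$ with the Koszul sequence
$$
0\to\Omega^2_{\PP^2}\to\OO(-2)^{\oplus3}\to\Omega^1_{\PP^2}\to0,
$$
and push it out along $\varphi$. We obtain an exact sequence of vector bundles
$$
0\to\E_2\boxtimes\Omega^2_{\PP^2}\to\E\to\E_1\boxtimes\Omega^1_{\PP^2}\to0.
$$
The cohomology of $\Omega^i_{\PP^2}$ is free of rank one and lies in degree $i$, while $\OO(-2)$ has none. Hence, after tensoring with $p^*\G$ for a coherent sheaf $\G$, the connecting homomorphism from $R^1p_*$ to $R^2p_*$ is $\varphi\otimes\G$. It follows that $p_*(\E\otimes p^*\G)=0$ and
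$$
R^1p_*(\E\otimes p^*\G)=\Ker(\varphi\otimes\G)={\cal H}om(\F,\G).
$$
For $\G=\OO_{X_A}\otimes_AM$, the Leray spectral sequence gives
$$
\HH^1(T,\E\otimes_AM)=\Hom(\F,\OO_{X_A}\otimes_AM).
$$

Let $q:V_A=\PP(\E\oplus\OO_T)\to T$. The sequence
$$
0\to\Theta_{V_A/T}\to\Theta_{V_A}\to q^*\Theta_T\to0
$$
is locally split, so it stays exact after $\otimes_AM$. The outer terms then have no higher direct images under $q$. By the Euler sequence, their direct images are
$$
(\E\oplus{\cal E}nd(\E)\oplus\E^\vee)\otimes_AM\quad\mbox{and}\quad\Theta_T\otimes_AM.
$$
Let ${\bf G}_m$ act on $V_A$ over $T$ by scaling $\E$. With a suitable sign, it acts on these four sheaves with weights $1,0,-1,0$. So the weight one part of $T^1(V_A,M)$ is $\HH^1(T,\E\otimes_AM)$.
\end{proof}

Let $X_i$ be a projective lifting of $X$ over $R_i$.

\begin{lem}\label{key}
Assume that $f$ is not integral. Then there are $i\geq1$, a finite $R_i$--module $M$, and a non--zero $e\in M$ with $\m e=0$, having the following property. The kernel $\K$ of
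$$
\OO_X\longrightarrow\OO_{X_i}\otimes_{R_i}M,\qquad g\longmapsto g\otimes e,
$$
satisfies $0\neq\K_x\neq\OO_{X,x}$ at some point $x$.
\end{lem}

\begin{proof}
Failure of integrality is stable under specialization, so it occurs at a closed point $x$. Take a chart $Q\subset P$ at $x$. A small \'etale neighborhood of $x$ is smooth over $k[P]/\m k[P]$, and is the reduction of an affine scheme smooth over $k[P]$. Let $D$ be the local ring of the latter at the given point over $x$. It is flat over $k[P]$, its maximal ideal $\m_D$ contains the image of $k[P^+]$, and its residue field is finite over $k$.

By Proposition \ref{kato}, $D/\m^iD$ is a local ring of an \'etale neighborhood of $x$ in $X_i$. So it suffices to find $M$, $e$ and $g\in D\setminus\m D$ such that
\begin{equation}\label{goal}
1\otimes e\neq0,\qquad g\otimes e=0\qquad\mbox{in }D\otimes_{k[Q]}M.
\end{equation}
We shall use the following consequence of flatness.

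\vspace{2mm}\noindent
$(*)$ An element of a $k[P]$--module whose annihilator lies in $k[P^+]$ stays non--zero after tensoring with $D$. In particular, if a monomial is not in a monomial ideal ${\mathfrak a}$ of $k[P]$, it is not in ${\mathfrak a}D$.

\vspace{3mm}\noindent
{\sc Case} $P\cap\gp Q=Q$: Choose $q_1,q_2$ for which (\ref{int}) fails, and put ${\mathfrak a}_j=z^{q_j}k[Q]$. By $(*)$, we have ${\mathfrak a}_1D\cap{\mathfrak a}_2D\neq({\mathfrak a}_1\cap{\mathfrak a}_2)D$. So $D$ is not flat over $k[Q]$. By the local criterion of flatness, some $D/\m^iD$ is not flat over $R_i$.

Choose an inclusion $M_1\subset M$ of finite $R_i$--modules which is not preserved by $D\otimes-$, with $M_1$ of least length. If $0\neq M_2\subsetneq M_1$, then $M_2\subset M$ and $M_1/M_2\subset M/M_2$ are preserved, and hence so is $M_1\subset M$. Therefore $M_1=ke$ is simple, and $g\otimes e=0$ for some $g\notin\m D$.

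It remains to see that $1\otimes e\neq0$. Grade $k[P]$ by $\gp P/\gp Q$. The annihilator of $1\otimes e\in k[P]\otimes_{k[Q]}M$ is homogeneous. A component of $k[P]$ containing a unit $z^p$ equals $z^pk[Q]$, and it meets the annihilator in $z^p\m\subset k[P^+]$. All other components lie in $k[P^+]$. Now $(*)$ gives (\ref{goal}).

\vspace{3mm}\noindent
{\sc Case} $P\cap\gp Q\neq Q$: Take $p\in(P\cap\gp Q)\setminus Q$. By subtracting elements of $Q^+$, we may assume $p\notin Q^++P$. This process stops, because there is a homomorphism $P\to\Na$ which is positive on $P^+\supset Q^+$. Write $p=q_1-q_2$ with $q_1,q_2\in Q$, and put $u=z^p$, $a=z^{q_1}$, $b=z^{q_2}$. Then $a=ub$.

Let $\mu$ be the minimal polynomial over $k$ of $u\bmod\m_D$, and put $g=\mu(u)\in\m_D$. We check that $g\notin\m D$. If $p\in P^+$, then $g=u$ and we use $(*)$. Otherwise $p$ is a unit of infinite order, and $k[P]/\m k[P]$ is free over $k[u,u^{-1}]$. Then $g$ is a non--zero--divisor on this ring, and hence on $D/\m D$.

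The element $b$ is a non--zero--divisor of $D$. Choose $i$ such that $b\neq0$ in $M=D/\m_D^i$, which is a finite $R_i$--module. Choose a non--zero $e\in bM$ with $\m_De=0$. The multiplication $D\otimes_{k[Q]}M\to M$ sends $1\otimes e$ to $e$, so $1\otimes e\neq0$. For $c\in M$ we have
$$
u\otimes bc=a\otimes c=1\otimes ac=1\otimes ubc.
$$
Iterating, we get $g\otimes e=1\otimes ge=0$. This proves (\ref{goal}).
\end{proof}

Now suppose that $f$ is not integral, and apply Proposition \ref{bundle} to $X_i$ and $\F=\OO_X/\K$. The inclusion $\F\to\OO_{X_i}\otimes M$ becomes zero in $\Hom(\F,\OO_{X_i}\otimes(M/ke))$. If it came from $\Hom(\F,\OO_{X_i}\otimes ke)$, the surjection $\OO_X\to\F$ would split. This is impossible at $x$, because a local ring is indecomposable as a module over itself.

Hence $T^1(V_{R_i},-)$ is not half exact. By Lemma \ref{gen}, $\D_V$ has no hull, where $V$ is the closed fiber of $V_{R_i}$. This proves Theorem \ref{conv}. \qed

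\begin{proof}[Proof of Corollary \ref{range}]
1. If $Q$ is $0$ or $\Na$, then (\ref{int}) always holds, and \cite[Theorem 8.7]{FK} applies. Otherwise $Q$ has non--zero elements $q_1,q_2$ on different extremal rays. The normalized blow--up of $(z^{q_1},z^{q_2})$, with its toric log structure, is projective, surjective and log \'etale over $\Spec k[Q]$. Its closed fiber $X$ satisfies the assumption of Theorem \ref{conv}. At each point of $X$, one of $\pm(q_1-q_2)$ lies in $\Mb_X$, although neither lies in $Q$. So $X\to S_k$ is not exact, hence not integral. Theorem \ref{conv} gives a $V$ without a hull.

2. If $Q$ is free, use Corollary \ref{hull}. Otherwise let $\ell$ be a prime invertible in $k$, and put $P=\frac1\ell Q$. The morphism $\Spec k[P]\to\Spec k[Q]$ is finite, log \'etale and exact. If $Q\to P$ were integral, the Frobenius of ${\bf F}_\ell[Q]$ would be flat. By Kunz's theorem this ring would be regular, and $Q$ would be free. So the closed fiber $X\to S_k$ is not integral. The resulting $V$ is strict over $X$, hence exact over $S_k$, and it has no hull.
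\end{proof}

\section{Example 1: Non--exact log Calabi--Yau spaces}\label{ex1}
Let $Z\to\Spec k[Q]$ be proper and log \'etale. For a $k[Q]$--algebra $A\in\C$, write $Z_A$ for its base change. Let $X\to Z_k$ be an elliptic curve in Weierstrass form, with the pulled back log structure. Then $X\to S_k$ is proper and log smooth, and the invariant differential trivializes $\omega_X$.

For every lifting $X_A$, the morphism $X\to Z_k$ extends uniquely to $X_A\to Z_A$, because $Z_A\to S_A$ is log \'etale. The extension is strict and log smooth, so it is a smooth proper family of curves of genus one. The $j$--invariant of its Jacobian is an element
$$
j(X_A)\in\HH^0(Z_A,\OO).
$$
It depends only on the class of $X_A$ and is compatible with base change.

For a function $t$ with $t(t-1728)$ invertible, let $E_t$ be the elliptic curve
$$
\eta^2+\xi\eta=\xi^3-\frac{36}{t-1728}\,\xi-\frac1{t-1728},
$$
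whose $j$--invariant is $t$. Fix $j_0\in k\setminus\{0,1728\}$.

We shall also use the following fact. Let $Z$ be the blow--up of the origin of an affine space of dimension at least two, and let ${\mathfrak a}$ be the ideal of the origin. Then the ring of functions on $V({\mathfrak a}^i\OO_Z)$ is the polynomial ring modulo ${\mathfrak a}^i$. Indeed, the graded pieces of the structure sheaf are the sheaves $\OO(l)$, $0\leq l<i$, on the exceptional divisor, and their sections are the forms of degree $l$.

\begin{pro}
Let $k$ be any field and $Q=\Na^2$. Let $Z$ be the blow--up of the origin of $\Spec k[Q]=\Spec k[x,y]$, with its toric log structure. For $X=Z_k\times E_{j_0}$, whose underlying scheme is $\PP^1\times E_{j_0}$, the functor $\D_X$ has no hull.
\end{pro}

\begin{proof}
Put $A_1=k[x,y]/(x,y)^3$, $J=(x^2,y^2)\subset A_1$, $A_0=A_1/J$ and $B=A_1\times_{A_0}A_1$. As a $k[x,y]$--module, $B\cong A_1\oplus k^{\oplus2}$. Hence $\HH^0(Z_{A_1},\OO)=A_1$ and $\HH^0(Z_B,\OO)=B$.

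On the other hand, $xy$ vanishes on $Z_{A_0}$, since it is a multiple of $x^2$ on one chart of $Z$ and of $y^2$ on the other. So the curves $E_{j_0}$ and $E_{j_0+xy}$ over $Z_{A_1}$ define two elements of $\D_X(A_1)$ with the same image in $\D_X(A_0)$. If a lifting over $B$ induced both, its $j$--invariant would be an element $(j_0,j_0+xy)$ of $B$. But $xy\notin J$. So (H1) fails.
\end{proof}

\begin{pro}
Let $\Lambda=k$ have characteristic zero and $Q=\Na^3$. There is a projective log smooth $X\to S_k$ with $\omega_X\cong\OO_X$ which has no lifting over $R/\m_R^2$.
\end{pro}

\begin{proof}
Let $Z$ be the blow--up of the origin of $\Spec k[x,y,z]$, with its toric log structure. Map it to $\Spec k[Q]$ by $(x^3,y^3,z^4)$. This morphism is projective and log \'etale. On the chart $x=uz$, $y=vz$, the ideal of $Z_k$ is $z^3(u^3,v^3,z)$.

The function $g=z^3u^2v^2$ on this part of $Z_k$ is supported at the origin of the chart, so it extends by zero to $Z_k$. It is not the restriction of a polynomial in $x,y,z$. Indeed, $g$ belongs to the monomial basis of the coordinate ring of this part, while such polynomials involve only monomials $u^av^bz^c$ with $c\geq a+b$.

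Let $X=E_{j_0+g}$ over $Z_k$, and put $A=R/\m_R^2$. We have inclusions of closed subschemes
$$
Z_k\subset V\bigl((x,y,z)^4\OO_Z\bigr)\subset Z_A.
$$
If a lifting $X_A$ existed, $j(X_A)-j_0$ would extend $g$ to the middle scheme. Every function on that scheme is a polynomial in $x,y,z$, which is a contradiction.
\end{proof}

\section{Example 2: An unbounded number of parameters}\label{ex2}
A Kuranishi presentation implies the following finiteness property.

\begin{lem}\label{bdd}
If $\D_X$ has a Kuranishi presentation, there is an integer $d$ such that every element of every $\D_X(A)$ comes from an $R$--subalgebra of $A$ generated by $d$ elements.
\end{lem}

\begin{proof}
Write $N$ as the cokernel of a matrix $\Phi$ over $R$ with $t$ columns, and lift $s$ to a vector $\tilde s$ of power series. Every element of $\D_X(A)$ is the image of some $a\in{\cal Z}_s(A)$, and $\tilde s(a)=\Phi b$ for some $b\in A^{\oplus t}$. Then $a$ is already a zero of $s$ over the subalgebra generated by the entries of $a$ and $b$. Take $d=r+t$.
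\end{proof}

\begin{pro}
For any field $k$ and $Q=\Na^2$, there is a projective log smooth $V\to S_k$ for which no $d$ as in Lemma \ref{bdd} exists. In particular, $\D_V$ has no Kuranishi presentation.
\end{pro}

\begin{proof}
Let $Z$ be the blow--up of the origin of $\Spec k[x,y]$, and put $A=k[x,y]/(x,y)^2$. Apply Proposition \ref{bundle} to the lifting $Z_A$ of $Z_k$ and to $\F=\OO_{Z_k}$. We get a lifting $V_A$ of some $V$ such that $T^1(V_A,M)$ has the direct summand
$$
F(M)=\{w\in\HH^0(Z_A,\OO_{Z_A}\otimes_AM)\mid xw=yw=0\}.
$$
Suppose that $d$ exists for $V$. A subalgebra of $A[M]$ with $d$ generators lies in $A[M']$ for a submodule $M'$ with $d$ generators. By Lemma \ref{gen}, part 2, every element of $F(M)$ then comes from $F(M')$ for such an $M'$.

Take $m>d$. Let $M$ have the $k$--basis $e_0,\ldots,e_{2m},f_1,\ldots,f_{2m}$, with
$$
xe_i=f_i,\qquad ye_i=f_{i+1},\qquad xf_i=yf_i=0,
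$$
where $f_0=f_{2m+1}=0$. On the chart $y=ux$, the relations $f_{i+1}=uf_i$ hold in $\OO_{Z_A}\otimes M$, so all $f_i$ vanish there. The same holds on the other chart, by symmetry. Hence $1\otimes e_m\in F(M)$. Suppose that it comes from $w\in F(M')$.

At the generic point, the stalk of $\OO_{Z_A}\otimes M'$ is the cokernel of $y-ux$ on $M'\otimes_kk(u)$. A representative of $w$ is congruent to $e_m$ modulo the $f_i$. So $xw=0$ means that
$$
f_m=(y-ux)c\qquad\mbox{for some }c\in M'\otimes_kk(u).
$$
Let $c_i\in k(u)$ be the coefficient of $e_i$ in $c$. Then $c_{m-1}-uc_m=1$, and $c_{i-1}=uc_i$ for the other $i$ with $1\leq i\leq2m$. If $c_{m-1}\neq0$, then $c_0,\ldots,c_{m-1}$ are linearly independent over $k$. Otherwise $c_m\neq0$, and $c_m,\ldots,c_{2m}$ are linearly independent.

In both cases, the image of $M'$ in $M/(x,y)M$ has dimension at least $m$. So $M'$ cannot be generated by $d$ elements, a contradiction.
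\end{proof}

\begin{thebibliography}{99}
\bibitem{CLM}{\sc K. Chan, N. C. Leung and Z. N. Ma}, {\sl Geometry of the Maurer--Cartan equation near degenerate Calabi--Yau varieties}, J. Differential Geom. {\bf 125} (2023), 1--84.
\bibitem{ES}{\sc D. Eisenbud and F.--O. Schreyer}, {\sl Relative Beilinson monad and direct image for families of coherent sheaves}, Trans. A.M.S. {\bf 360} (2008), 5367--5396.
\bibitem{Fel1}{\sc S. Felten}, {\sl Log smooth deformation theory via Gerstenhaber algebras}, Manuscripta Math. {\bf 167} (2022), 1--35.
\bibitem{Fel2}{\sc S. Felten}, {\sl Global Logarithmic Deformation Theory}, Lecture Notes in Math. {\bf 2373}, Springer, 2025.
\bibitem{FFR}{\sc S. Felten, M. Filip and H. Ruddat}, {\sl Smoothing toroidal crossing spaces}, Forum Math. Pi {\bf 9} (2021), e7.
\bibitem{FP}{\sc S. Felten and A. Petracci}, {\sl The logarithmic Bogomolov--Tian--Todorov theorem}, Bull. London Math. Soc. {\bf 54} (2022), 1051--1066.
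\bibitem{FZ}{\sc S. Felten and M. Zach}, {\sl Log Hodge--de Rham degeneration beyond the toroidal case}, arXiv:2611.19580.
\bibitem{IKN}{\sc L. Illusie, K. Kato and C. Nakayama}, {\sl Quasi--unipotent logarithmic Riemann--Hilbert correspondences}, J. Math. Sci. Univ. Tokyo {\bf 12} (2005), 1--66.
\bibitem{Jaf}{\sc D. B. Jaffe}, {\sl Coherent functors, with application to torsion in the Picard group}, Trans. A.M.S. {\bf 349} (1997), 481--527.
\bibitem{FK0}{\sc F. Kato}, {\sl Log smooth deformation theory}, preprint, 1994, arXiv:alg-geom/9406004.
\bibitem{FK}{\sc F. Kato}, {\sl Log smooth deformation theory}, T\^ohoku Math. J. {\bf 48} (1996), 317--354.
\bibitem{KK}{\sc K. Kato}, {\sl Logarithmic structures of Fontaine--Illusie}, in Algebraic Analysis, Geometry and Number Theory, Johns Hopkins Univ. Press, 1989, 191--224.
\bibitem{Nit}{\sc N. Nitsure}, {\sl Representability of Hom implies flatness}, arXiv:math/0308036.
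\bibitem{Rim}{\sc D. S. Rim}, {\sl Equivariant $G$--structure on versal deformations}, Trans. A.M.S. {\bf 257} (1980), 217--226.
\bibitem{RS}{\sc H. Ruddat and B. Siebert}, {\sl Period integrals from wall structures via tropical cycles, canonical coordinates in mirror symmetry and analyticity of toric degenerations}, Publ. Math. I.H.\'E.S. {\bf 132} (2020), 1--82.
\bibitem{Sch}{\sc M. Schlessinger}, {\sl Functors of Artin rings}, Trans. A.M.S. {\bf 130} (1968), 208--222.
\end{thebibliography}
\end{document}
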